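# Tiling with integer-sided rectangles in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether a simple rectilinear polygon with $n$ corners can be tiled by rectangles with an integer side in time $O(n)$, once its coordinates are grouped modulo 1. When a tiling exists we find one with $O(n^2)$ tiles in time $O(n^2)$. Both bounds are optimal.

## 1. Introduction

A rectangle that can be cut into integer-sided rectangles has an integer side itself; Wagon [Wag] collected fourteen proofs. Kenyon [Ken] went on to give an algorithm deciding whether a simple rectilinear polygon $R$ has such a tiling. The bound he gives for it, in the case of polyominos, is linear in the area.

The area can be exponentially larger than the description of $R$. We give bounds that depend only on the number $n$ of corners. A **tile** is an axis-parallel rectangle with at least one side of integer length, and tilings are finite.

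**Theorem 1.** *Once the coordinates of the corners have been grouped by residue modulo 1, one can decide in time $O(n)$ whether $R$ is tileable.*

**Theorem 2.** *If $R$ is tileable, a tiling with $O(n^2)$ tiles can be found in time $O(n^2)$. There are tileable polygons, with $n$ arbitrarily large, that require $\Omega(n^2)$ tiles.*

We work on a random access machine on which arithmetic, comparison and reduction modulo 1 have unit cost. The grouping takes time $O(n)$ by radix sort if the coordinates have a common denominator of size $n^{O(1)}$. It takes expected time $O(n)$ by hashing if they are word-size integers over any common denominator, and time $O(n\log n)$ by sorting if they are arbitrary reals.

In particular, tileability of a simple polyomino by a fixed horizontal bar and a fixed vertical bar is decidable in deterministic time $O(n)$. This improves the known bounds even for dominos. Thurston's algorithm [Thu] is nearly linear in the area. That of Pak, Sheffer and Tassy [PST] takes time $O(p\log p)$, where $p\ge n$ is the perimeter. That of Aamand, Abrahamsen, Ahle and Rasmussen [AAAR], which also allows holes, takes time $O(n^3\operatorname{polylog}n)$. For longer bars the algorithms of [KK] and [Ken] are linear in the area, and we know of no earlier bound polynomial in $n$.

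We start from the tiling groups of Conway and Lagarias [CL], as used in [Ken], and the construction in Lemma 6 is a variant of Kenyon's algorithm. Our criterion for tileability (Theorem 5) has precedents in the conditions on pairs of boundary points for dominos [Fou, PST], in work on bars and on maps into trees [Tas, CPT], and in the cut conditions of wire routing [LM]. The use of finger search to obtain linear time in a simple polygon goes back to [GHLST]. The main new idea is the pair of sweeps in Section 4, which checks the criterion without building a tiling.

## 2. The tree of the tiling group

Throughout, $R$ includes its boundary and $\equiv$ is congruence modulo 1.

Let $T$ be the following tree. Each vertex is **horizontal** or **vertical** and has a **label** in $\mathbb R/\mathbb Z$. Each vertex has exactly one neighbor with each label, and its neighbors are all of the opposite kind. This is the Bass–Serre tree of the group $\mathbb R/\mathbb Z*\mathbb R/\mathbb Z$ of [Ken]. We write $[u,v]$ for the path in $T$ from $u$ to $v$.

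A rectilinear path in the plane determines a walk in $T$, once the first vertex is chosen. A horizontal segment goes to a horizontal vertex labelled by its ordinate, a vertical segment goes to a vertical vertex labelled by its abscissa, and at each turn the walk steps to a neighbor.

Call $R$ **balanced** if the walk around $\partial R$ closes up. Each side then has a **value** in $T$, and these values span a subtree $T_R$ with at most $n/2$ edges. We write $f(p)$ for the value of a side containing $p$. A corner has two adjacent values, and the choice between them will not matter.

The walk around a tile closes up, because two opposite sides have the same label. Suppose $R$ is tiled, and let $\Sigma$ be the union of the tile boundaries. Every loop in $\Sigma$ is a product of conjugates of tile boundaries. Hence $R$ is balanced and $f$ extends to $\Sigma$. This is Lemma 1 of [Ken].

For reals $s\le t$ and vertices $u,v$, write
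$$(s,u)\preceq(t,v)$$
if the labels of the horizontal vertices of $[u,v]$, in order, are the residues of a nondecreasing sequence in the interval $[s,t]$. This relation is transitive, since $[u,w]$ is a subsequence of $[u,v]$ followed by $[v,w]$. For points with values, put
$$p\le_y q\quad\text{if}\quad (y(p),f(p))\preceq(y(q),f(q)).$$
Exchanging the axes defines $p\le_x q$. Each statement below has a counterpart with the axes exchanged or reflected, which we use freely.

**Lemma 3.** *Suppose $R$ is tiled and $p,q\in\Sigma$. Then $p\le_y q$ if one can go from $p$ to $q$ by a path in $\Sigma$ that never goes south, or by an upward segment in $R$.*

**Proof.** The relation holds along each horizontal or upward segment of $\Sigma$, and transitivity gives the first case. In the second case, whenever the segment crosses the interior of a tile, go around the left side of that tile instead. $\square$

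Let $e$ be an edge of $T$ whose vertical end has label $a$ and whose horizontal end has label $b$. Its **grid** is
$$\Gamma(e)=\{(x,y): x\equiv a\ \text{ or }\ y\equiv b\}.$$
Let $e_1,\dots,e_k$ be the edges of $[u,v]$ in order. A continuous path $\sigma$ **carries** $u$ to $v$ if there are times $t_1\le\dots\le t_k$ with $\sigma(t_i)\in\Gamma(e_i)$. We then say that $e_i$ is **crossed** at time $t_i$. Two facts will be used repeatedly.

**(C1)** A concatenation $\sigma\sigma'$ carries $u$ to $w$ if and only if, for some $v$, $\sigma$ carries $u$ to $v$ and $\sigma'$ carries $v$ to $w$.

**(C2)** If $(s,u)\preceq(t,v)$, then every path from ordinate $s$ to ordinate $t$ carries $u$ to $v$.

The first follows from the same remark about subsequences. For the second, the path meets the required ordinates in order, and every edge has a horizontal end.

**Lemma 4.** *Suppose an upward segment $rz$, possibly a single point, carries $u$ to $v$.*

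*(a) Every path from $r$ to $z$ carries $u$ to $v$.*

*(b) If $p,r\in\partial R$, $p\le_y r$ and $u=f(r)$, then every path from $p$ to $z$ carries $f(p)$ to $v$.*

**Proof.** If $u=v$, then (a) is trivial and (b) follows from (C2). Otherwise fix crossing times on $rz$. Call a horizontal vertex of $[u,v]$ *hit* if one of its edges is crossed at an ordinate congruent to its label. If it is not hit, its neighbors in $[u,v]$ all have label $x(r)$. Distinct neighbors have distinct labels, so every interior horizontal vertex is hit.

Delete those ends of $[u,v]$ that are horizontal and not hit. What remains is a path $[u',v']$ with $(y(r),u')\preceq(y(z),v')$, and the grid of each deleted edge contains both $r$ and $z$. Now (C1) and (C2) give (a).

In (b), if $u$ is horizontal then its label is $y(r)$, so we need not delete it. Thus $(y(p),f(p))\preceq(y(z),v')$, and we conclude in the same way. $\square$

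## 3. Short cuts

Let $R$ be balanced. A **cut** is a path in $R$ from a boundary point $p$ to a boundary point $q$. It is **short** if it does not carry $f(p)$ to $f(q)$.

**Theorem 5.** *A simple rectilinear polygon is tileable if and only if it is balanced and has no short cut.*

**Example.** The polygon with corners
$$(0,0),\ (\tfrac23,0),\ (\tfrac23,\tfrac13),\ (\tfrac13,\tfrac13),\ (\tfrac13,\tfrac43),\ (-\tfrac13,\tfrac43),\ (-\tfrac13,1),\ (0,1)$$
appears in [Ken] as a balanced polygon with no tiling. The segment from $(0,\frac12)$ to $(\frac13,\frac12)$ is a short cut. The path between the values of its ends has labels $0,0,\frac23,\frac13,\frac13$, and the segment misses the grid of the second edge.

We prove sufficiency here; necessity will come out of Section 4.

A **junction** is a maximal vertical segment of $R$ containing a corner. Removing the junctions leaves $O(n)$ rectangles, the **slabs**. The junctions and slabs are the vertices and edges of a tree. Chazelle's algorithm [Cha] finds the vertical chords through all corners of a simple polygon in time $O(n)$, and so computes this decomposition. Exchanging the axes gives the **horizontal slabs**.

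**Lemma 6.** *If $R$ is balanced and has no short cut, then it has a tiling with $O(n^2)$ tiles, which can be found in time $O(n^2)$.*

**Proof.** If $T_R$ is a single edge, all vertical sides have congruent abscissas and the horizontal slabs are tiles.

Otherwise let $w$ and $u$ be the second and third vertices of a longest path in $T_R$. The neighbors of $w$ in $T_R$ other than $u$ are leaves. Call a side *extreme* if its value is one of these leaves. We may assume that $w$ is horizontal. Let $a$ be the label of $u$, and let $e$ be the edge $wu$.

Consider a component of $R\setminus\Gamma(e)$ that meets an extreme side. A cut inside it cannot cross $e$, and is not short. So every side that meets the component is extreme or has value $w$. Sides of value $w$ lie in $\Gamma(e)$, so the component meets no horizontal side. Its closure is therefore a rectangle of height 1, which we call a *brick*.

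Remove all the bricks and let $P$ be the closure of what remains. Each brick is attached to the exterior of $R$ along an extreme side, so the complement of $P$ is connected. Hence $P$ is a union of simple polygons meeting only at corners.

The boundary of $P$ consists of two kinds of segments. *Old* segments lie in non-extreme sides of $R$ and keep their values. *New* segments lie on the boundaries of bricks and in $\Gamma(e)$. We give them the value $w$ if horizontal and $u$ if vertical.

*The polygons of $P$ satisfy the hypotheses.* Let $\sigma$ be a path in $P$ from a point $p$ of one of these segments to a point of another. We claim that $\sigma$ carries the first value to the second. If both segments are old, this is our hypothesis. If both values lie in $\{u,w\}$, it holds because $p\in\Gamma(e)$.

Otherwise we may assume that the first segment is new and the second is old, with a value $v$ on the same side of $e$ as $u$. Precede $\sigma$ by a path from an extreme side to $p$ through the interior of a brick. The resulting cut of $R$ is not short, and it cannot cross $e$ before reaching $p$. So $\sigma$ carries both $w$ and $u$ to $v$, which proves the claim.

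Apply the claim to the constant path at a common point $p$ of two segments. Call a vertex *special* if it is vertical with label $x(p)$ or horizontal with label $y(p)$. Both values are special, and every edge between them has a special end. No vertex has two special neighbors. So the path between the two values consists of special vertices and has no interior vertex; that is, the values are equal or adjacent.

Thus on each polygon of $P$ our values form the boundary walk. Each of these polygons is balanced and has no short cut, and its tree has fewer edges than $T_R$.

*The polygons of $P$ have at most $n$ corners in all.* Fix a horizontal line. The cross-sections of $R$ just above and just below it are unions of disjoint intervals. The corners on the line correspond to the left endpoints, and the right endpoints, that occur in only one of the two cross-sections. The same is true of $P$.

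In passing from $R$ to $P$, each endpoint on an extreme side moves inward to the nearest point $\equiv a$. An interval vanishes if its endpoints meet or cross. A shared endpoint moves in the same way in both cross-sections. So an additional corner can appear only when an interval $I$ vanishes while an interval $J$ across the line, sharing an endpoint with it, survives.

In that case $J\not\subseteq I$. For otherwise what is left of $J$ would be a new side of $P$ with value $w$. The two sides adjacent to it would have value $u$, so $I$ would contain two points $\equiv a$ and would not vanish. Hence the other endpoint of $I$ is interior to $J$. That endpoint was a corner, and it disappears with $I$. So the number of corners does not increase.

*The count.* Assign each brick to an extreme side that it borders, the left one if there are two. Along a given side, this assignment and the width of the bricks can change only where one horizontal slab ends and the next begins. Merging consecutive bricks of equal width therefore gives tiles of integer height, at most two for each horizontal slab. These tiles and $P$ are obtained by trimming the horizontal slabs, in time $O(n)$.

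Now repeat on all the polygons of $P$. There are at most $n/2$ rounds, each using $O(n)$ tiles and $O(n)$ time. $\square$

We next put short cuts in a standard form. Say that $R$ passes the **chord test** if $p\le_y q$ whenever an upward segment in $R$ joins boundary points $p$ and $q$, and $p\le_x q$ whenever a rightward segment does. A **source** is a reflex corner at which the exterior of $R$ lies to the southwest. A **sink** is one at which it lies to the northeast.

**Lemma 7.** *Suppose $R$ is balanced, passes the chord test, and has a short cut. Then $R$ or its mirror image has a rectilinear short cut $\sigma$ that goes only north and east, from a source $p$ to a sink $q$, and has the following property.*

*$(*)$ If $r\ne p$ is a corner of a slab, and an upward segment in $R$ (possibly a point) leads from $r$ to $\sigma$, then $p\not\le_y r$. The same holds with the axes exchanged.*

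**Proof.** Carrying is preserved under uniform limits of paths, as one sees by making the crossing times converge. So a close enough rectilinear approximation of a short cut, with the same ends, is short.

Draw horizontal and vertical lines through the ends and turns of such a cut and through the corners of $R$. Call the result the *mesh*, and its vertices *nodes*. Among all short cuts that follow the mesh from node to node, let $\sigma$ have the fewest steps. Let its ends be $p$ and $q$.

No intermediate node of $\sigma$ lies on $\partial R$, for otherwise one of the two halves would be short by (C1). So the four mesh cells around each intermediate node lie in $R$.

Suppose $\sigma$ has both an east step and a west step. Then it has two opposite horizontal steps with only vertical steps between them. The ends of this subpath are joined by a vertical segment in $R$. Substituting that segment saves at least two steps, and by (C1) and Lemma 4(a) the cut remains short. This is impossible, and the same argument applies to north and south steps.

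After a reversal and a reflection, then, $\sigma$ goes only north and east. It has steps in both directions, by the chord test and (C2).

We prove $(*)$ for every boundary node $r\ne p$, which includes the corners of slabs. Suppose $p\le_y r$ and an upward segment in $R$ leads from $r$ to a point $z$ of $\sigma$. Consider the cut that follows $rz$ and then follows $\sigma$ to $q$. By (C1) and Lemma 4(b), it is short. It goes only north and east, and $x(r)\ge x(p)$, $y(r)\ge y(p)$. So it has fewer steps than $\sigma$, a contradiction.

To see that $p$ is a source, suppose by symmetry that the first step goes north. The cells northwest and northeast of $p$ lie in $R$. If the cell southeast of $p$ did not, the next node $r$ east of $p$ would share a side of $R$ with $p$, giving $p\le_y r$. The nodes of $\sigma$ after $p$, up to its first turn, are interior. So an upward segment in $R$ would lead from $r$ to $\sigma$, contrary to what we just proved.

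Hence the southeast cell lies in $R$, the southwest cell does not, and $p$ is a source. Rotating by a half turn and reversing $\sigma$ shows that $q$ is a sink. $\square$

## 4. The algorithm

In a tiling, a staircase of tile edges runs northeast from each source. We do not try to find it. Instead one sweep steers each source as far to the right as $\le_y$ permits, a second steers it as far to the left as $\le_x$ permits, and we check that there is room between the two.

The first sweep gives each slab a list of sources. It processes the junctions in any order in which each comes after its neighbors to the left. At a junction $\ell$ it does the following.

1. Take the slabs on the left of $\ell$ from bottom to top. For each, write down its lower right corner if that is a source, and then its list. Call the result the list of $\ell$.
2. Let $S_1,\dots,S_k$ be the slabs on the right of $\ell$ from bottom to top, and let $c_i$ be the upper left corner of $S_i$. For $i=1,\dots,k$ in turn, remove from the list the longest initial segment all of whose members $p$ satisfy $p\le_y c_i$, and give it to $S_i$.
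3. For each source $p$ that remains, let $\tau(p)$ be the top point of $\ell$.

Each source enters once and moves east until $\tau(p)$ is defined. The second sweep is the same with the axes exchanged, and it defines a point $\tau'(p)$.

When discussing a source $p$, we order the other boundary points counterclockwise starting from $p$. The polygon passes the **sweep test** if, for every source $p$, the point $\tau(p)$ comes no later than $\tau'(p)$.

The algorithm **accepts** $R$ if $R$ is balanced, $R$ passes the chord test, and both $R$ and its mirror image pass the sweep test.

**Remark.** Suppose $p$ is in the list of $\ell$. The part of $R$ reached from $\ell$ through $S_i$ is bounded by an arc $A_i$ of $\partial R$, running counterclockwise from the lower left corner of $S_i$ to $c_i$. The point $p$ lies on the arc that runs counterclockwise from the top of $\ell$ to its bottom. So $A_1,\dots,A_k$ come in this order, and the top of $\ell$ comes no earlier than $c_k$. If $p$ is given to $S_i$, then $\tau(p)$ lies in the interior of $A_i$.

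**Lemma 8.** *A tileable polygon is accepted.*

**Proof.** Fix a tiling. The polygon is balanced, and it passes the chord test by Lemma 3. Its mirror image is also tileable, so it suffices to check the sweep test for $R$.

From a source $p$, follow $\Sigma$ north or east for as long as possible, obtaining a path $\gamma$. One can always continue if the small quadrant to the northeast lies in a tile, or if a side of $R$ continues north or east. So $\gamma$ ends at a convex corner $z$ at which $R$ lies to the southwest.

We show that $\tau(p)$ comes no later than $z$. Exchanging the axes reverses orientation, so it will follow that $z$ comes no later than $\tau'(p)$, as required.

Follow $\gamma$ and the progress of $p$ in the sweep for as long as they take the same slabs. At a junction $\ell$ that they reach together, let $g$ be the last point of $\gamma$ on $\ell$. We claim that
$$p'\le_y g\quad\text{for $p'=p$ and for every $p'$ before $p$ in the list of $\ell$.}$$

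Let $S$ be the slab on the left of $\ell$ that contributes $p$, either as its corner or from its list. Then $g$ is no lower than the floor of $S$. There are three cases.

- If $p'$ is the lower right corner of $S$ or of a lower slab, then it lies on $\ell$ no higher than $g$, and Lemma 3 applies.
- If $p'$ is in the list of a lower slab, then by step 2 we have $p'\le_y c$ for the points $c$ of that slab's ceiling. This ceiling ends on $\ell$ below $g$, and Lemma 3 applies again.
- If $p'$ is in the list of $S$, then so is $p$. We use the claim at the previous junction and apply Lemma 3 along $\gamma$.

This proves the claim by induction.

If $\gamma$ leaves $\ell$ through $S_i$, then $g\le_y c_i$ by Lemma 3. By the claim, step 2 gives $p$ to some $S_j$ with $j\le i$. If $j=i$ we go on to the next junction. If $j<i$, then $\tau(p)\in A_j$ comes before $z\in A_i$. Finally, if $\gamma$ ends on $\ell$, then $z$ is the top of $\ell$, and $\tau(p)$ comes no later by the Remark. $\square$

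**Lemma 9.** *An accepted polygon has no short cut.*

**Proof.** Suppose it has one. Passing to the mirror image if necessary, take $\sigma$, $p$ and $q$ as in Lemma 7. We show that $\tau(p)$ comes strictly after $q$. Exchanging the axes then shows that $\tau'(p)$ comes strictly before $q$, so the sweep test fails.

Follow $\sigma$ and the progress of $p$ for as long as they take the same slabs, and let $\ell$ be a junction that they reach together. Note that $c_j\ne p$ for every $j$, since the exterior lies to the northeast of $c_j$.

Suppose $\sigma$ leaves $\ell$ through $S_i$, so that $q\in A_i$. For $j<i$, an upward segment of $\ell$ leads from $c_j$ to $\sigma$. So $p\not\le_y c_j$ by $(*)$, and $p$ is not given to $S_j$. If $p$ is given to $S_i$ we go on. Otherwise $p$ goes to a higher slab or stops at the top of $\ell$, and $\tau(p)$ comes after $q$.

Suppose instead that $\sigma$ ends on $\ell$. Since $q$ is a sink, $q=c_i$ for some $i$, and $\ell$ extends above $q$. Now $(*)$ shows that $p$ is not given to any $S_j$ with $j\le i$. Again $\tau(p)$ comes strictly after $q$. $\square$

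By Lemmas 8, 9 and 6, a tileable polygon is accepted, an accepted polygon is balanced and has no short cut, and such a polygon is tileable. This proves Theorem 5, the correctness of the algorithm, and the first half of Theorem 2.

## 5. Running time

Besides [Cha] we use two standard results.

- After linear preprocessing of a rooted tree, one can find in constant time the lowest common ancestor of two vertices [HT] and the ancestor of a vertex at a given depth [BV].
- Finger trees [HP] store lists whose members have weights in a monoid with constant-time multiplication. One can concatenate two lists. One can also split a list after the longest initial segment whose product satisfies a constant-time condition, provided the condition stays false once it fails. Both operations take amortized time $O(\log(2+m))$, where $m$ is the length of the shorter piece.

**The tree.** Go around $\partial R$, building a rooted tree. If the label of the next side is that of the parent of the current vertex, step to the parent; otherwise create a new child. The polygon is balanced exactly when we finish at the root. Then merge siblings with equal labels, working down from the root. With an array indexed by the residue classes, this produces $T_R$ in time $O(n)$.

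**Comparisons.** We describe $\le_y$; the order $\le_x$ is symmetric. All the points we compare lie on horizontal sides, and we use their horizontal values. For such a point $p$ and a vertex $v$ of $T_R$, let $F_p(v)$ be the least $t$ with $(y(p),f(p))\preceq(t,v)$. Thus
$$p\le_y q\iff F_p(f(q))\le y(q).$$
Let $b_1,b_2,\dots$ be the labels of the horizontal vertices of $[f(p),v]$. Choosing the sequence greedily gives
$$F_p(v)=y(p)+\sum_i\{b_{i+1}-b_i\},$$
where braces denote the fractional part.

At each horizontal vertex, store the corresponding sums along its path to the root, in both directions. Then $F_p(v)$ is determined by a bounded number of stored sums and by the labels on $[f(p),v]$ at and next to the lowest common ancestor of its ends. So a comparison takes constant time.

For the chord test it suffices, by transitivity, to compare the floor and ceiling of each slab, and consecutive points among the ends and corners on each junction. This takes time $O(n)$.

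**The sweeps.** Step 2 must compare a whole segment of a list with $c_i$ at once. The next lemma makes this possible.

**Lemma 10.** *Any three sources can be named $p,p',p''$, in constant time, so that $F_p\le\max(F_{p'},F_{p''})$ on all of $T_R$.*

**Proof.** Let $m$ be the vertex common to the three paths joining their values. It is the deepest of the three pairwise lowest common ancestors. Choose $p$ so that $F_p(m)$ is least.

Let $v$ be any vertex. Since $m\in[f(p'),f(p'')]$, the vertex $m$ lies on $[f(p'),v]$ or on $[f(p''),v]$, say the former. Splitting the greedy sequence for $p'$ at $m$ gives
$$(F_{p'}(m),m)\preceq(F_{p'}(v),v).$$
Since $F_p(m)\le F_{p'}(m)$, transitivity gives $F_p(v)\le F_{p'}(v)$. $\square$

Give each source $p$ the weight $F_p$, in the monoid of functions on $T_R$ under pointwise maximum, with identity $-\infty$. By Lemma 10, every product can be represented by at most two sources, and multiplication takes constant time. A segment with product $F$ satisfies the condition of step 2 exactly when $F(f(c_i))\le y(c_i)$. So we can store the lists as finger trees.

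It remains to add up the costs. Replace each junction by the chain of binary concatenations and splits performed there. Add a leaf wherever a source or an empty list enters, and wherever a list stops in step 3. This gives a tree with $O(n)$ nodes, all of degree at most three. Each edge bears a list, and each source travels along a simple path from one leaf to another.

Give each leaf a mass equal to the number of sources that start or stop there. The total mass is at most $2n$. Root the tree at a leaf. The length of the list on an edge is then at most the mass below that edge.

At a node of degree three, the shorter of the two pieces is no longer than any of the three incident lists. So the operation costs $O(\log(2+\mu))$, where $\mu$ is the mass of the lighter of the two subtrees below the node.

If one of these lighter subtrees lies inside another, it has at most half the mass of the other. Hence those with $2^j\le\mu<2^{j+1}$ are disjoint, and there are at most $2n/2^j$ of them. The total cost is
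$$O\Big(n+\sum_{j\ge0}(j+1)\frac{n}{2^j}\Big)=O(n).$$

Step 3 takes constant time for each source. So does comparing the positions of $\tau(p)$ and $\tau'(p)$ on $\partial R$. This completes the proof of Theorem 1. $\square$

## 6. Polyominos

Suppose a polyomino is tiled by rectangles, each of width divisible by $k$ or of height divisible by $l$. Round every coordinate down to an integer and discard the rectangles that degenerate; such a rounding appears in one of the proofs in [Wag].

The result is again a tiling. Indeed, the cell $[i,i+1]\times[j,j+1]$ lies in a rounded rectangle exactly when $(i+1-\varepsilon,j+1-\varepsilon)$ lies in the original one for all small $\varepsilon>0$. Rounding preserves integer side lengths, so each rounded rectangle can be cut into $k\times1$ bars or into $1\times l$ bars.

Rescaling the axes by $1/k$ and $1/l$, we obtain the following from Theorem 1.

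**Corollary 11.** *Whether a simple polyomino with $n$ corners can be tiled by $k\times1$ and $1\times l$ bars can be decided in time $O(n)$ if $k,l\le n^{O(1)}$, and in expected time $O(n)$ for all word-size $k,l$.*

**Proof of the lower bound in Theorem 2.** Let $m$ be a positive multiple of 4, and index the unit cells by pairs of integers. For each $0\le i,j\le m$ with $i+j$ even, place a domino as follows:

- on $(i,j)$ and $(i+1,j)$ if $i+j\equiv0\pmod 4$;
- on $(i,j)$ and $(i,j+1)$ if $i+j\equiv2\pmod 4$.

These dominos form a herringbone pattern, and there are more than $m^2/2$ of them. Their union $R_m$ is a square with notches and teeth of depth one along its sides. It is a simple polygon with $\Theta(m)$ corners.

The polygon $R_m$ has no other domino tiling. In any domino, the value of $i+j$ on the odd cell minus its value on the even cell is $\pm1$. The sum of these differences over a tiling depends only on $R_m$. In our tiling they all equal $+1$, so they do in every tiling. Thus every tiling matches the diagonal $i+j=2d$ with the diagonal $i+j=2d+1$. The adjacency graph on these two diagonals is contained in a path, so it has at most one perfect matching.

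No two parallel dominos of our tiling share a full side, since the even cells of parallel dominos have the same value of $i+j$ modulo 4.

Now take any tiling of $R_m$ by rectangles with a side of even length. Round it, and cut each rectangle into parallel dominos. The result must be the herringbone, so each rounded rectangle is a single domino. There were therefore more than $m^2/2$ rectangles. Scaling $R_m$ by $\frac12$ finishes the proof. $\square$

## 7. Generalization

Kenyon also considers rectangles with a side in an arbitrary nonzero subgroup $A$ of $\mathbb R$. For discrete $A$ this is a change of scale. For dense $A$, take the labels in $\mathbb R/A$. Then $R$ is tileable exactly when it is balanced, which is implicit in the last section of [Ken]. Our argument gives in addition a tiling with $O(n^2)$ tiles.

To see this, let $\delta$ be the least sup-norm distance between disjoint sides of $R$. For each label $a$ in $T_R$, choose a locally finite subset of the coset $a$ that meets every interval of length $\delta/n$ and contains all corner coordinates lying in $a$. Build the grids from these sets instead of the full cosets.

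A cut between equal or adjacent sides is never short. Any other cut moves at least $\delta$ in one coordinate, and so meets the grids of the at most $n/2$ required edges in order. Thus there are no short cuts. The proof of Lemma 6 now applies, with bricks whose heights lie in $A$.

The hypothesis that $R$ has no holes cannot be dropped from Theorem 1 unless $\mathrm P=\mathrm{NP}$. For polyominos with holes, tileability by $k\times1$ and $1\times l$ bars is NP-complete whenever $k,l\ge2$ and $\max(k,l)\ge3$ [BNRR], and the rounding of Section 6 reduces that problem to ours.

We do not know whether a bounded number of holes can be handled in time polynomial in $n$. Nor do we know whether the initial grouping can be avoided for arbitrary real coordinates.

## References

[AAAR] A. Aamand, M. Abrahamsen, T. D. Ahle, P. M. R. Rasmussen, Tiling with squares and packing dominos in polynomial time, *ACM Trans. Algorithms* 19 (2023), article 30.

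[BNRR] D. Beauquier, M. Nivat, E. Rémila, M. Robson, Tiling figures of the plane with two bars, *Comput. Geom.* 5 (1995), 1–25.

[BV] O. Berkman, U. Vishkin, Finding level-ancestors in trees, *J. Comput. System Sci.* 48 (1994), 214–230.

[Cha] B. Chazelle, Triangulating a simple polygon in linear time, *Discrete Comput. Geom.* 6 (1991), 485–524.

[CL] J. H. Conway, J. C. Lagarias, Tiling with polyominoes and combinatorial group theory, *J. Combin. Theory Ser. A* 53 (1990), 183–208.

[CPT] N. Chandgotia, I. Pak, M. Tassy, Kirszbraun-type theorems for graphs, arXiv:1710.11007.

[Fou] J.-C. Fournier, Pavage des figures planes sans trous par des dominos, *Theoret. Comput. Sci.* 159 (1996), 105–128.

[GHLST] L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. E. Tarjan, Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons, *Algorithmica* 2 (1987), 209–233.

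[HP] R. Hinze, R. Paterson, Finger trees: a simple general-purpose data structure, *J. Funct. Programming* 16 (2006), 197–217.

[HT] D. Harel, R. E. Tarjan, Fast algorithms for finding nearest common ancestors, *SIAM J. Comput.* 13 (1984), 338–355.

[Ken] R. Kenyon, A note on tiling with integer-sided rectangles, *J. Combin. Theory Ser. A* 74 (1996), 321–332; arXiv:math/9411216.

[KK] C. Kenyon, R. Kenyon, Tiling a polygon with rectangles, *Proc. 33rd FOCS* (1992), 610–619.

[LM] C. E. Leiserson, F. M. Maley, Algorithms for routing and testing routability of planar VLSI layouts, *Proc. 17th STOC* (1985), 69–78.

[PST] I. Pak, A. Sheffer, M. Tassy, Fast domino tileability, *Discrete Comput. Geom.* 56 (2016), 377–394.

[Tas] M. Tassy, *Tiling by bars*, Ph.D. thesis, Brown University, 2014.

[Thu] W. P. Thurston, Conway's tiling groups, *Amer. Math. Monthly* 97 (1990), 757–773.

[Wag] S. Wagon, Fourteen proofs of a result about tiling a rectangle, *Amer. Math. Monthly* 94 (1987), 601–617.
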